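\documentclass[11pt]{article}
\usepackage{amsmath}

\title{A constraint on anomalous free fall of antihydrogen\\
from neutrino oscillations and a rare kaon decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A long-range vector field would make antihydrogen fall differently from hydrogen. Atomic clocks do not respond to such a field, and scalar forces can mask it in experiments on ordinary matter. We derive a limit that is independent of the scalar charges of matter. It rests on an identity that splits the vector charge of hydrogen into differences of neutrino charges and the coefficient of the electroweak anomaly. The experimental input is flavor conversion in NOvA, the neutrino mass splittings, and the search for $K^+\to\pi^+X$. The main assumptions are a Lorentz-invariant theory with one vector field, coupled to baryon and lepton numbers, and no reduction of the Earth's potential by distant matter. For any range above the Earth's radius, and for charges that are anomaly-free or are integers up to 100 in a common unit, we find $|g_{\overline{\rm H}}-g_{\rm H}|/g<3.3\times10^{-11}$. For typical charges the limit becomes $1.2\times10^{-12}$ if the range is well beyond the distance to the Sun, and $6\times10^{-14}$ if it covers the Galaxy. The earlier general estimate that allowed for scalar masking was $10^{-7}$.
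\end{abstract}

\section*{Introduction}

Antihydrogen falls downward, with an acceleration of $(0.75\pm0.13\pm0.16)\,g$ \cite{alphag}. The open question is how large the fractional difference
\begin{equation}
\Delta=\frac{g_{\overline{\rm H}}-g_{\rm H}}{g}
\end{equation}
can be in the field of the Earth.

Well before that measurement, Karshenboim \cite{karsh} argued against antigravity by treating hydrogen and positronium as clocks in the potential of the Galaxy. A reversed force was excluded by a few hundred standard deviations, which amounts to a sensitivity of about one percent. Clock tests have since become much more accurate. The comparison of proton and antiproton cyclotron frequencies reaches $1.8\times10^{-7}$ if the potential of the local supercluster is used, and $0.03$ with the annual variation of the solar potential alone \cite{base}.

As pointed out in \cite{karsh}, clocks test only forces coupled to mass. A conserved charge is the same for all levels of an atom and drops out of the transition frequency. Yet a vector field coupled to such a charge is precisely how ordinary field theory can produce $\Delta\neq0$ \cite{nieto,charlton}.

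A vector force acting alone is tightly limited by tests of the equivalence principle \cite{wagner,microscope}. A scalar force, however, can cancel it for matter while adding to it for antimatter \cite{nieto}. The usual reply is that the cancellation cannot be perfect for all materials \cite{adelberger,wagner}. Along these lines Alves, Jankowiak and Saraswat \cite{alves} estimated $|\Delta|$ to be below about $10^{-7}$ for a coupling to baryon number and $10^{-9}$ for a coupling to lepton number. They also gave limits that hold however good the cancellation is. These are $10^{-4}$ and $10^{-5}$, come from binary pulsars, and require a range above $10^{12}$~m.

Below we obtain a much stronger limit without using the free fall of any material. The conditions are the following ($\hbar=c=1$, and $R$ is the Earth's radius):
\begin{itemize}
\item[(i)] The theory is local and Lorentz invariant. Besides the metric and the Standard Model, it contains any number of light scalars, with arbitrary ranges and non-derivative couplings, and one vector field $X_\mu$ of mass $m_X=1/\lambda$, with $\lambda\ge R$.
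\item[(ii)] The vector field obeys the Proca equation and couples to the charge
\begin{equation}\label{charge}
q_BB+q_eL_e+q_\mu L_\mu+q_\tau L_\tau+q_QQ\;,
\end{equation}
where $Q$ is the electric charge and the five coefficients are arbitrary. These are the charges conserved by the classical Standard Model with massless neutrinos.
\item[(iii)] If this charge has an electroweak anomaly, the anomaly is cancelled by heavy particles whose masses do not break the electroweak symmetry. The alternative, new chiral fermions, is strongly constrained by collider data \cite{dror}.
\item[(iv)] Three neutrinos propagate unitarily, with the same masses and mixing throughout the Earth's crust.
\item[(v)] The Earth is a sphere whose $X$-charge density has one sign, and distant matter does not cancel its potential. We quantify this condition below and show that it is automatic outside one interval of charge ratios.
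\end{itemize}

Two of our tools have a long history. The use of particle oscillations to detect a potential that changes sign for antiparticles is due to Good \cite{good}. It was applied to long-range leptonic forces in \cite{joshipura,grifols}, and fits for many particular charges now exist \cite{coloma,garg}. The enhanced emission of a light vector coupled to a non-conserved current was noted by Weinberg \cite{weinberg}, and was worked out for anomalous currents by Dror, Lasenby and Pospelov \cite{dror}. It is also known that antihydrogen is neutral under $B-L$ (see, e.g., \cite{caravita}).

What we add is the observation that these two effects together control the whole vector charge of hydrogen. We also derive an inequality for oscillations that treats all charges at once, without a fit.

\section*{The asymmetry of free fall as a potential energy}

An unpolarized atom with vector charge $q$, moving in slowly varying fields, has the action
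\begin{equation}
-\int M(\chi)\,d\tau-q\int X_\mu\,dx^\mu\;,
\end{equation}
where $\chi$ stands for all the scalars. The function $M(\chi)$ contains every effect of binding and of virtual particles, and we do not need to know it. For each constant value of $\chi$ the CPT theorem applies, so $M(\chi)$ is the same for hydrogen and antihydrogen. The first term therefore gives the two atoms the same acceleration. The second term changes sign, and the charge of hydrogen is
\begin{equation}
q_{\rm H}=q_B+q_e\;.
\end{equation}

Let $\phi(r)$ be the part of $X_0$ produced by the Earth. A shell of radius $a$ and unit charge contributes
\begin{equation}\label{shell}
\frac{e^{-m_Xr_>}\sinh(m_Xr_<)}{4\pi m_X\,r\,a}\;,
\end{equation}
where $r_>$ and $r_<$ are the larger and the smaller of $r$ and $a$. Outside the Earth every shell gives a multiple of $e^{-m_Xr}/r$. Hence the field at the surface is ${\cal E}=(1/R+1/\lambda)\,\phi(R)$ for any density profile, and
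\begin{equation}\label{delta}
\Delta=\frac{2q_{\rm H}{\cal E}}{m_{\rm H}g}
=2\left(1+\frac R\lambda\right)\frac{q_{\rm H}\,\phi(R)}{m_{\rm H}gR}\;,
\qquad m_{\rm H}gR=0.65\;\mbox{eV}\;.
\end{equation}
It is thus enough to limit the energy $q_{\rm H}\phi(R)$.

The electroweak anomaly of the charge (\ref{charge}) is proportional to
\begin{equation}
{\cal A}=3q_B+q_e+q_\mu+q_\tau\;.
\end{equation}
Eliminating $q_B$ in favor of ${\cal A}$ gives the identity on which the paper rests:
\begin{equation}\label{identity}
q_{\rm H}=\frac{2(q_e-q_\mu)-(q_\tau-q_\mu)}{3}+\frac{\cal A}{3}\;.
\end{equation}
Accordingly we write $\Delta=\Delta_\nu+\Delta_{\cal A}$. The first term affects neutrino oscillations, since each neutrino carries the lepton number of its charged partner. The second affects kaon decays. The only charges that escape both tests are combinations of $B-L$ and $Q$, and hydrogen carries neither.

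The value of the potential is physical here, because the Proca equation fixes it when $m_X\neq0$. If $m_X=0$, the current has to be exactly conserved. Then ${\cal A}=0$, neutrino mixing forces $q_e=q_\mu=q_\tau$, and Eq.~(\ref{identity}) gives $\Delta=0$.

\section*{Potential of the Earth along a neutrino beam}

Distant bodies add a potential that is constant, to sufficient accuracy, over a terrestrial baseline. We write it as $\xi\,\phi(R)$.\footnote{The motion of these bodies changes the potential seen by a neutrino by about a part in $10^3$ or less. We include this in $\xi$. If $\xi$ varies in time, $|1+\xi|$ below means its smallest value during the data taking.} The potential energy of a neutrino of flavor $\alpha$ at the surface is then
\begin{equation}\label{valpha}
v_\alpha=q_\alpha\,(1+\xi)\,\phi(R)\;.
\end{equation}
The precise meaning of the second part of condition (v) is $|1+\xi|\ge0.1$.

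Neutral matter with $Y$ neutrons per proton has the charge $q_{\rm H}+Yq_B$ per proton. The bulk value of $Y$ runs from about $0.14$ for cosmic gas to $1.14$ for the Earth's core. Therefore, unless
\begin{equation}\label{window}
-10<q_B/q_{\rm H}<-0.8\;,
\end{equation}
all these sources have charges of the same sign. In that case condition (v) holds with $\xi\ge0$. We take dark matter and relic neutrinos to carry no net charge. Inside the interval (\ref{window}), condition (v) is a separate assumption.

The NOvA beam follows a chord of length $d=810$~km, whose greatest depth is $h=d^2/8R=12.9$~km. We need to know how much the potential changes along it. The logarithmic derivative of (\ref{shell}) with respect to $r$ equals $-(m_X+1/r)$ outside the shell. Inside, it equals $m_X\coth(m_Xr)-1/r$, which lies between $0$ and $m_X$. Since all shells have the same sign,
\begin{equation}
\left|\frac{d\ln|\phi|}{dr}\right|\le m_X+\frac1r\le\frac1R+\frac1{R-h}
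\end{equation}
along the chord. The ratio $u(x)=\phi(r(x))/\phi(R)$ consequently obeys $|u-1|<0.0041$. Its total variation, down and up again, is $\int|u'|\,dx<0.0082$.

The neutrino potential along the beam is $v_\alpha s(x)$, with
\begin{equation}
s(x)=1+\frac{u(x)-1}{1+\xi}\;,\qquad s(0)=s(d)=1\;.
\end{equation}
For $|1+\xi|\ge0.1$ we have $s>0.959$, and so
\begin{equation}\label{variation}
w\equiv\int_0^d\left|\left(\frac1s\right)'\right|dx<\frac{0.082}{0.959^2}<0.09\;.
\end{equation}

\section*{Comparison of electron, muon and tau neutrinos}

A large difference between the potentials of two flavors prevents conversion of one into the other. We now put this into an exact form.

The flavor evolution matrix $S(x)$ satisfies
\begin{equation}
iS'=HS\;,\qquad H(x)=H_0+s(x)\,v\;,\qquad S(0)=1\;.
\end{equation}
Here $v={\rm diag}(v_e,v_\mu,v_\tau)$, and $H_0$ contains the neutrino masses and the standard matter potential \cite{wolfenstein}. As usual, the density of the crust is taken to be constant in $H_0$. Let $D$ be the difference between the largest and smallest eigenvalues of $H_0$. A multiple of the unit matrix changes no probability, so we can arrange that the operator norm is $\|H_0\|=D/2$.

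The matrix $K=H/s=v+H_0/s$ commutes with $H$ at the same point. Hence
\begin{equation}
(S^\dagger KS)'=S^\dagger K'S=(1/s)'\,S^\dagger H_0S\;.
\end{equation}
Integrating over the baseline, and writing $S$ for $S(d)$ from here on, we find
\begin{equation}
S^\dagger(v+H_0)S-(v+H_0)=J\;,\qquad\|J\|\le wD/2\;.
\end{equation}
Multiplication by $S$ from the left gives
\begin{equation}
vS-Sv=SH_0-H_0S+SJ\;.
\end{equation}
The $\beta\alpha$ element of the left side is $(v_\beta-v_\alpha)S_{\beta\alpha}$. The norm of the right side is at most $D+wD/2$. Since the conversion probability is $P_{\alpha\to\beta}=|S_{\beta\alpha}|^2$, Eq.~(\ref{variation}) yields
\begin{equation}\label{inequality}
|v_\beta-v_\alpha|\sqrt{P_{\alpha\to\beta}}\le\left(1+\frac w2\right)D<1.045\,D\;.
\end{equation}

This inequality involves no expansion in $v$. It holds for any mixing angles, CP phase and mass ordering, and for any potential of the third flavor. Degeneracies among these parameters therefore cannot weaken it.

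Reactor experiments give a largest mass splitting below $2.7\times10^{-3}\;\mbox{eV}^2$ \cite{reactor}. This input is not circular. The sum of the squared level splittings of $H$ is a quadratic polynomial in $1/E$ whose leading coefficient depends on the masses alone, and the reactor spectra show that both oscillation frequencies follow the $1/E$ law. The standard potential in the crust is $1.1\times10^{-13}$~eV. For neutrino energies $E\ge1.5$~GeV we thus have
\begin{equation}\label{D}
D\le\frac{2.7\times10^{-3}\;\mbox{eV}^2}{2E}+1.1\times10^{-13}\;\mbox{eV}
\le1.01\times10^{-12}\;\mbox{eV}\;.
\end{equation}

The NOvA beam is a narrow band peaked at $1.8$~GeV. The main $\nu_e$ sample contains 169 events, with an expected background of $55.4$ and a best-fit signal of $125.3$ \cite{nova}. The observed excess is thus $0.91\pm0.11$ of the best-fit signal. That signal corresponds to $P_{\mu\to e}\simeq0.05$ at the peak, close to the leading term $\sin^2\theta_{23}\sin^22\theta_{13}=0.047$. The muon neutrinos disappear almost completely near $1.6$~GeV, so by unitarity most of them become $\nu_\tau$.

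We use only the much weaker statements that each of the inequalities
\begin{equation}\label{input}
P_{\mu\to e}\ge0.025\;,\qquad P_{\mu\to\tau}\ge0.5
\end{equation}
holds at some energy above $1.5$~GeV. These thresholds are our conservative reading of the published results. The limits depend only on their square roots. From Eqs.~(\ref{inequality})--(\ref{input}),
\begin{equation}\label{potentials}
|v_e-v_\mu|<6.7\times10^{-12}\;\mbox{eV}\;,\qquad
|v_\tau-v_\mu|<1.5\times10^{-12}\;\mbox{eV}\;.
\end{equation}
The combination that enters Eq.~(\ref{identity}) is therefore smaller than $5.0\times10^{-12}$~eV. With Eqs.~(\ref{delta}) and (\ref{valpha}) we obtain
\begin{equation}\label{nu}
|\Delta_\nu|<1.6\times10^{-11}\;\frac{1+R/\lambda}{|1+\xi|}\;.
\end{equation}

\section*{The electroweak anomaly and kaon decay}

For the second term of Eq.~(\ref{identity}) we use two published results. First, under condition (iii) the longitudinal component of $X$ is emitted like a pseudoscalar $a$ with the coupling \cite{dror}
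\begin{equation}
\frac{\cal A}{32\pi^2}\,\frac{a}{m_X}
\left(g_2^2\,W^i_{\mu\nu}\widetilde W^{i\,\mu\nu}
-g_1^2\,B_{\mu\nu}\widetilde B^{\mu\nu}\right)\;.
\end{equation}
Here $g_2$ and $g_1$ are the electroweak gauge couplings, and our ${\cal A}$ equals $2g_X{\cal A}_{XBB}$ of \cite{dror}. Second, the $W$ term induces a finite vertex $g_{sd}X_\mu\,\bar d_L\gamma^\mu s_L$, with \cite{izaguirre,dror}
\begin{equation}
|g_{sd}|=\frac{3g_2^4\,|{\cal A}|}{2(16\pi^2)^2}
\left|\sum_{j=u,c,t}V_{js}V_{jd}^*\,f\!\left(\frac{m_j^2}{m_W^2}\right)\right|,
\quad
f(y)=\frac{y\,[1+y(\ln y-1)]}{(1-y)^2}\;.
\end{equation}
For negligible $m_X$ the resulting decay width is
\begin{equation}
\Gamma(K^+\to\pi^+X)=\frac{m_K^3}{64\pi}
\left(1-\frac{m_\pi^2}{m_K^2}\right)^3\frac{|g_{sd}|^2}{m_X^2}\;.
\end{equation}

The top quark, with $f\simeq1.15$ and $|V_{ts}V_{td}|\simeq3.5\times10^{-4}$, contributes $4\times10^{-4}$ to the sum. The charm quark increases this slightly, and we omit it. With $g_2=0.65$ we get $|g_{sd}|=4.3\times10^{-9}|{\cal A}|$. Dividing by the total width, $5.3\times10^{-17}$~GeV, gives the branching ratio
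\begin{equation}
{\rm Br}(K^+\to\pi^+X)=1.6\times10^{-4}\left(\frac{{\cal A}\times1\;\mbox{GeV}}{m_X}\right)^2\;.
\end{equation}
The NA62 limits for an invisible particle lighter than 110~MeV are $(3\mbox{--}6)\times10^{-11}$ at 90\% confidence \cite{na62}. Taking the weaker value and rounding conservatively, we have
\begin{equation}\label{anomaly}
|{\cal A}|<\frac{m_X}{1.5\;\mbox{TeV}}\;.
\end{equation}

To convert this into an acceleration, we introduce $q_G=\sqrt{4\pi G}\,m_{\rm H}=2.73\times10^{-19}$, the charge that would make the vector force between hydrogen atoms as strong as gravity. Since $1/R=3.10\times10^{-14}$~eV, Eq.~(\ref{anomaly}) reads
\begin{equation}\label{anomaly2}
\frac{|{\cal A}|}{q_G}<7.6\times10^{-8}\;\frac R\lambda\;.
\end{equation}

Let $q_\oplus$ be the Earth's charge per mass $m_{\rm H}$. By Eq.~(\ref{shell}), the surface field of any shell is at most its Coulomb value times $(1+z)e^{-z}\sinh z/z$, where $z=R/\lambda$. This factor does not exceed one, because $\tanh z\le z$. Hence $|{\cal E}|\le m_{\rm H}g\,|q_\oplus|/q_G^2$, and
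\begin{equation}\label{A}
|\Delta_{\cal A}|\le\frac23\,\frac{|{\cal A}|\,|q_\oplus|}{q_G^2}
\le5.1\times10^{-8}\,\sqrt{\alpha_V}\;\frac R\lambda\;.
\end{equation}
Here $\alpha_V=(q_\oplus/q_G)^2$ is the strength, relative to gravity, of the vector force between pieces of terrestrial matter.

The factor $\sqrt{\alpha_V}$ appears because a large $B-L$ coupling could produce the field while a tiny anomalous admixture makes hydrogen respond to it. This cannot happen if the charges are commensurate. Suppose that $q_B$, $q_e$, $q_\mu$ and $q_\tau$ are integer multiples of a unit $q_0$, with integers no larger than $N$ in magnitude. If ${\cal A}=0$, then $\Delta_{\cal A}=0$. Otherwise $|{\cal A}|\ge q_0$. The Earth has about one electron for every two nucleons, so $|q_\oplus|\le2Nq_0\le2N|{\cal A}|$. Using Eq.~(\ref{anomaly2}) twice, we find
\begin{equation}\label{A2}
|\Delta_{\cal A}|<8\times10^{-15}\,N\left(\frac R\lambda\right)^2\;,
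\end{equation}
with no assumption on the strength of the force.

\section*{Comparison of hydrogen and antihydrogen}

Adding Eqs.~(\ref{nu}) and (\ref{A}), we arrive at the main result. Under conditions (i)--(v), whatever the scalar forces are,
\begin{equation}\label{main}
\frac{|g_{\overline{\rm H}}-g_{\rm H}|}{g}
<1.6\times10^{-11}\;\frac{1+R/\lambda}{|1+\xi|}
+5.1\times10^{-8}\,\sqrt{\alpha_V}\;\frac R\lambda\;.
\end{equation}
The last term is absent for an anomaly-free charge, and can be replaced by Eq.~(\ref{A2}) for commensurate charges. In particular, let $\xi\ge0$ and either ${\cal A}=0$ or $N\le100$. Then, for every $\lambda\ge R$,
\begin{equation}\label{headline}
\frac{|g_{\overline{\rm H}}-g_{\rm H}|}{g}<3.3\times10^{-11}\;.
\end{equation}

As in \cite{karsh}, a remote source helps, because it gives a large potential with very little force. The Newtonian potential of the Earth at its surface is $7.0\times10^{-10}$. That of the Sun is at least $9.7\times10^{-9}$ throughout the year. The baryons of the Galaxy, about $5\times10^{10}$ solar masses at a typical distance of 10~kpc, give more than $2\times10^{-7}$.

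For $-0.8\le q_B/q_{\rm H}\le1$, these hydrogen-rich sources have at least the Earth's charge per unit mass, to within one percent. This interval includes $B$, $L$, $B+L$, $L_e-L_\mu$, $L_e-L_\tau$ and each $B-3L_\alpha$. The resulting limits are collected in Table~\ref{t:limits}.

\begin{table}[htb]
\begin{center}
\begin{tabular}{llcc}
\hline
Range & Sources counted & $\xi$ at least & Limit on $|\Delta|$\\
\hline
$\lambda\ge R$ & Earth & 0 & $3.3\times10^{-11}$\\
$\lambda\ge1$ AU & Earth & 0 & $1.9\times10^{-11}$\\
$\lambda\ge100$ AU & Earth, Sun & 13 & $1.2\times10^{-12}$\\
$\lambda\ge100$ kpc & Earth, Sun, Galaxy & 280 & $6\times10^{-14}$\\
\hline
\end{tabular}
\end{center}
\caption{Limits valid for arbitrary scalar forces. The first line requires ${\cal A}=0$ or $N\le100$. In the other lines, $\alpha_V\le1$ is also sufficient. The last two lines are for $-0.8\le q_B/q_{\rm H}\le1$ and an unscreened field. For $q_B/q_{\rm H}>1$ they weaken by at most a factor of about four.\label{t:limits}}
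\end{table}

For particular charges a dedicated oscillation fit does better than Eq.~(\ref{inequality}). For $m_X$ below about $10^{-15}$~eV, Table~2 of \cite{coloma} limits the coupling to $9.7\times10^{-27}$ for $L_e-L_\mu$ and to $7.3\times10^{-27}$ for $B-3L_\tau$. Inserted into $\Delta=2q_{\rm H}q_\oplus/q_G^2$, these values give $|\Delta|<1.3\times10^{-15}$ and $1.5\times10^{-15}$. Equation~(\ref{main}) has the advantage of covering the continuous family of charges. That includes $B$ and $L$, on which oscillations say nothing.

The method also applies to other simple atoms. Muonium has the charge $q_e-q_\mu$, so the anomaly and condition (iii) are not needed. With $m_{\rm Mu}gR=0.074$~eV, Eq.~(\ref{potentials}) gives
\begin{equation}
\frac{|g_{\overline{\rm Mu}}-g_{\rm Mu}|}{g}<1.9\times10^{-10}\;\frac{1+R/\lambda}{|1+\xi|}\;.
\end{equation}

The closest analogue of the antigravity defined in \cite{karsh} is a force on the charged leptons that is proportional to their masses and reverses for antileptons. In our terms this is $q_\alpha\propto m_\alpha$ with $q_Q=0$. The second of the limits (\ref{potentials}) then applies, with $(m_\tau-m_\mu)gR=1.16$~eV. For $\xi\ge0$, the accelerations of the electron and the positron differ by less than $2.6\times10^{-12}(1+R/\lambda)\,g$.

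\section*{Scalar forces and tests of the equivalence principle}

The limit (\ref{headline}) is about 3000 times stronger than the general estimate of \cite{alves} for the scalar--vector scenario, and 30 times stronger than its version for lepton number. At ranges above 100~AU, Table~\ref{t:limits} improves on the pulsar limits, which are likewise immune to cancellation, by about seven orders of magnitude.

The estimates based on imperfect cancellation could be tightened with the MICROSCOPE data \cite{microscope}, but they would still depend on the scalar charges of atoms. A light scalar has four composition-dependent couplings \cite{damour}. The most accurate tests in the Earth's field involve only three pairs of materials: Be--Ti, Be--Al and Ti--Pt. No scalar charge enters Eq.~(\ref{main}).

Our result improves the limit for an unknown charge even if there are no scalars. By the charge-to-mass ratios listed in \cite{wagner}, the Ti--Pt pair is blind to a charge with $q_B\simeq1.016\,q_{\rm H}$. For that charge, the E\"otv\"os parameters of Be--Ti and Be--Al have magnitudes $1.1\times10^{-3}|\Delta|$ and $0.7\times10^{-3}|\Delta|$. Their measured values, $(0.3\pm1.8)\times10^{-13}$ and $(-0.7\pm1.3)\times10^{-13}$, allow $|\Delta|$ up to $(2\mbox{--}3)\times10^{-10}$. Far from this charge, and without scalars, MICROSCOPE remains stronger than Eq.~(\ref{headline}). For $q_B=0$ it gives about $2\times10^{-13}$.

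Several cases lie outside our argument. We do not cover a cancellation between the potentials of different vector fields, or between the Earth and distant sources in the interval (\ref{window}). For ranges below 1~AU, a strong $B-L$ force with a tiny anomalous admixture is limited only by the last term of Eq.~(\ref{main}). Antineutrons and antideuterium carry $B-L$, so their acceleration is not bounded in this way.

Nor do we cover theories that violate Lorentz or CPT invariance. These require clock comparisons \cite{karsh,base} and analyses such as \cite{hohensee,stadnik}. For a coupling of the graviton that differs between particles and antiparticles, Caldwell and Dvali \cite{caldwell} estimated a limit of order $10^{-11}$ from virtual antiparticles in nucleons. That estimate concerns a different mechanism, and it too relies on the free fall of ordinary matter.

\section*{Conclusion}

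The vector charge of hydrogen is a sum of two terms, each of which can be tested in a process that scalar forces do not mask. One would suppress the conversion of neutrino flavors, and the other would cause the decay $K^+\to\pi^+X$. Together they give Eq.~(\ref{main}). Under the stated conditions, hydrogen and antihydrogen fall alike to a few parts in $10^{11}$ when only the Earth's potential is counted. For typical charges they do so to six parts in $10^{14}$ if the force extends over the Galaxy.

These numbers follow from conservative inputs and carry no combined confidence level. The examples above suggest that a global oscillation fit with all the anomaly-free charges left free could approach $10^{-15}$. Such a fit would also use the potential inside the Sun, and could thereby test the cancellation that condition (v) sets aside.

\end{document}
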